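\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\title{Ricci curvature of isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that if all level sets of a proper transnormal function on a
closed manifold have positive Ricci curvature, then the manifold carries
a metric of positive Ricci curvature, for which the same level sets form
an isoparametric family. This confirms the positive Ricci case of a
conjecture of J. Q. Ge, for the metrics induced on the leaves. It applies
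to every homotopy $7$-sphere and to the exotic spheres of dimensions $8$
and $16$. We also show that in dimensions at least four every proper
transnormal family is isoparametric for some metric of negative Ricci
curvature, and that in lower dimensions none is.
\end{abstract}
\maketitle

\section{Introduction}
Let $N^n$ be a closed connected Riemannian manifold. A non-constant smooth
function $f$ on $N$ is \emph{transnormal} if $|\nabla f|^2$ is a smooth
function of $f$, and \emph{isoparametric} if in addition $\triangle f$ is
a continuous function of $f$. By Wang \cite{Wa87}, the sets $M_\pm$ where
$f$ takes its extreme values, the \emph{focal varieties}, are smooth
submanifolds, and the other level sets are tubes around them. Following
Ge and Tang \cite{GT13}, we call $f$ \emph{proper} if $M_\pm$ have
codimension at least $2$. All level sets are then connected, and $N$ is
the union of two disk bundles.

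Ge and Tang \cite{GT14} showed that, when $N$ has positive Ricci
curvature, a proper isoparametric family contains exactly one minimal
hypersurface, and they pointed out examples on the Milnor spheres. This
raises the question of which families can occur in positive Ricci
curvature. Qian and Tang \cite{QT15} proved that every proper transnormal
family becomes isoparametric after a change of metric. Their theorem
applies to Hitchin's exotic spheres \cite{Hi74}, which admit no metric of
positive scalar curvature, so some hypothesis is needed. Ge
\cite[Problem 9 and Conjecture 5]{Ge19} conjectured that positivity of the
curvature along the leaves suffices. Our first result proves this for the
Ricci curvature.

\begin{thm}\label{positive}
Let $f$ be a proper transnormal function on a closed Riemannian manifold
$N$. Suppose that every level set of positive dimension has positive Ricci
curvature in the induced metric. Then $N$ carries a metric of positive
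Ricci curvature, and an isoparametric function for this metric with the
same level sets as $f$.
\end{thm}

The proof gives a criterion in terms of the two disk bundles, Proposition
\ref{criterion}, which we apply to exotic spheres in Corollary
\ref{exotic}.

For the opposite sign, Bochner's theorem forbids a metric of negative
Ricci curvature to be invariant under a cohomogeneity one action. Nothing
of this obstruction remains for isoparametric families, except in the
lowest dimensions.

\begin{thm}\label{negative}
Let $f$ be a proper transnormal function on a closed Riemannian manifold
$N^n$. There is a metric of negative Ricci curvature on $N$ having an
isoparametric function with the same level sets as $f$ if and only if
$n\geq4$.
\end{thm}

Ge's conjecture also has versions for sectional and scalar curvature and
for non-strict inequalities, which we do not settle. It also allows
metrics on the leaves other than the induced ones. Proposition
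\ref{criterion} covers those when they have a standard form near $M_\pm$.

The closest earlier results are the theorem of Grove and Ziller
\cite{GZ02} on cohomogeneity one manifolds and that of Peng and Qian
\cite{PQ17} on the double of a disk bundle. In Theorem \ref{positive}
there is no group action, and the two disk bundles may differ. Our model
metrics on sphere bundles are those of Nash \cite{Na79} and of Gilkey,
Park and Tuschmann \cite{GPT98}. The use of Moser's theorem \cite{Mo65} to
obtain constant mean curvature comes from \cite{QT15}. Necks with a slowly
varying cross section are a known device in positive Ricci curvature; see
for instance \cite{CN13}. The main new step for Theorem \ref{positive} is
Proposition \ref{isotopy}, which joins a thin tube to the model through
metrics of positive Ricci curvature. It starts from the expansions in
\cite{GT14} and is most delicate in codimension two. Theorem
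\ref{negative} uses the theorem of Gao--Yau \cite{GY86} and Lohkamp
\cite{Lo94} that every closed manifold of dimension at least three has a
metric of negative Ricci curvature.

\section{The Ricci curvature of tubes}
Let $h_r$ be a family of metrics on a closed manifold $L$ of dimension
$d=n-1$, and put $S=\frac12h_r^{-1}h_r'$. The Riccati, Codazzi and Gauss
equations give the Ricci curvature of $dr^2+h_r$:
\begin{equation}\label{ric}
\begin{aligned}
\Ric(\partial_r,\partial_r)&=-\tr(S'+S^2),\\
\Ric(\partial_r,X)&=(\dv S)(X)-X(\tr S),\\
\Ric|_{TL}&=\Ric_{h_r}-S'-(\tr S)S .
\end{aligned}
\end{equation}
If the volume forms of the $h_r$ are constant multiples of one another,
the levels of $r$ have constant mean curvature. All our constructions will
have this property. If such a metric closes up smoothly along focal
varieties at $r=0$ and $r=\ell$, then $\cos(\pi r/\ell)$ is an
isoparametric function.

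\begin{lem}\label{smoothing}
Let $h(y)$ be a smooth finite-dimensional family of metrics on $L$, and
let $y(r)$ be $C^1$ and piecewise smooth. If $dr^2+h(y(r))$ has positive
(resp. negative) Ricci curvature on each closed smooth piece, then $y$ can
be smoothed near the break points so that this remains true.
\end{lem}
\begin{proof}
By (\ref{ric}), the Ricci tensor is affine in $y''$, with coefficients
continuous in $(y,y')$. Mollifying near a break point changes $(y,y')$
arbitrarily little and keeps $y''$ arbitrarily close to the segment
between its two one-sided values.
\end{proof}

Let $\gamma_s$ be a family of metrics with a common volume form, so that
$Z=\frac12\gamma_s^{-1}\partial_s\gamma_s$ is trace-free. By a \emph{neck}
we mean a metric $dr^2+a(r)^2\gamma_{s(r)}$. Its \emph{slope} $p=a'$ is
unchanged by scaling. We use the variable $\tau$ with $d\tau=dr/a$, and
write a dot for $d/d\tau$. Since $\dot a=pa$, any functions $p(\tau)$ and
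$s(\tau)$ determine a neck up to scale. Here $S=(pI+\dot sZ)/a$, and in
orthonormal frames (\ref{ric}) becomes
\begin{equation}\label{neck}
\begin{aligned}
a^2\Ric(\partial_r,\partial_r)&=-d\,\dot p-\dot s^2|Z|^2,\\
a^2\Ric(\partial_r,\cdot)|_{TL}&=\dot s\,\dv_{\gamma_s}Z,\\
a^2\Ric|_{TL}&=\Ric_{\gamma_s}-\big(\dot p+(d-1)p^2\big)I
 -\big(\ddot s+(d-1)p\dot s\big)Z-\dot s^2\partial_sZ .
\end{aligned}
\end{equation}
By Moser's theorem, any smooth path of metrics acquires a common volume
form after rescaling and pulling back by an isotopy starting at the
identity. We call this \emph{normalizing} the path.

The Ricci curvature of a tube may degenerate as its radius tends to zero.
The next lemma deals with this.

\begin{lem}\label{kernel}
Let $\cR(s,t)$, $s,t\geq0$, be a smooth family of symmetric bilinear forms
on a Euclidean vector bundle over a closed manifold. Suppose that
$\cR(0,t)>0$ for $t>0$, and that $\partial_s\cR(0,0)$ is positive definite
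on $\ker\cR(0,0)$. Then $\cR(s,t)>0$ for all small $(s,t)\neq(0,0)$.
\end{lem}
\begin{proof}
By compactness, $\partial_s\cR(0,0)+C\cR(0,0)\geq cI$ for some $C,c>0$.
Hence $\cR(s,t)\geq(1-Cs)\cR(0,t)+csI-O(s^2+st)$.
\end{proof}

From now on $L$ is the unit sphere bundle of a Euclidean vector bundle of
rank $m+1\geq2$ over a closed connected manifold $(B^k,g_B)$, so that
$d=k+m$. A metric connection defines the metrics $g_B+t^2g_{S^m}$ on $L$.
By \cite[9.70]{Be87}, their Ricci curvature in orthonormal frames is
\begin{equation}\label{canonical}
\Ric_B+(m-1)t^{-2}P+O(t),
\end{equation}
where $P$ is the vertical projection.

For $m=1$ we need a finer expansion. We assume that the circle bundle is
oriented, with generator $\partial_\phi$. Otherwise we pass to the double
cover of $B$ which orients it, where all the steps below are equivariant.
A subscript $\phi$ denotes the Lie derivative along $\partial_\phi$.
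Consider the metrics
\begin{equation}\label{data}
h_t=g_B\big(\exp(t^2W+t^4uI/k)\,\cdot\,,\cdot\big)
 +t^2e^{2t^2q}\vartheta^2+t^8G .
\end{equation}
Here $W$ is a symmetric endomorphism of the pull-back of $TB$ to $L$, $u$
is a function on $L$, $q$ is a function on $B$, $\vartheta$ is a
connection form with curvature $F$, and $G$ is a symmetric $2$-tensor on
$L$. We put $|F|^2=\sum_{i,j}F_{ij}^2$ and
$(\dv F)(X)=\sum_i(\nabla_{e_i}F)(X,e_i)$.

\begin{lem}\label{circle}
Let $U$ be the unit vertical field of (\ref{data}). Then
\begin{equation}\label{vertical}
\Ric(U,U)=-\tfrac12(\tr W)_{\phi\phi}+O(t^2).
\end{equation}
If $(\tr W)_\phi=0$, the matrix of the Ricci tensor with respect to
$\vartheta$-horizontal lifts and $U/t$ extends smoothly to $t=0$, with
value
\begin{equation}\label{limit}
\cR=\begin{pmatrix}
\Ric_B-\frac12W_{\phi\phi}&\frac12(\dv W_\phi+\dv F)\\[2pt]
*&\frac14|F|^2-\triangle q-\frac12u_{\phi\phi}-\frac14|W_\phi|^2
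\end{pmatrix}.
\end{equation}
The divergence of $W_\phi$ is taken along $\vartheta$-horizontal lifts.
\end{lem}
\begin{proof}
The term $t^8G$ has size $O(t^6)$ in an orthonormal frame. It changes the
curvature by $O(t^4)$, so we may drop it. Write $h_t=g+w^2\vartheta^2$
with $w=te^{t^2q}$, and let
$\Theta=(2w)^{-1}g^{-1}g_\phi=\frac t2W_\phi+O(t^3)$. For horizontal
$X,Y$,
\[
\langle\nabla_XU,Y\rangle=\langle\Theta X,Y\rangle+\tfrac w2F(X,Y),
\qquad \nabla_UU=-t^2\nabla q .
\]
Differentiating $\nabla U$ gives the curvature components which involve
$U$. The purely horizontal components are those of $g_B$ up to $O(t^2)$.
We obtain
\begin{align*}
\Ric(U,U)&=-U(\tr\Theta)-|\Theta|^2+\tfrac14w^2|F|^2+\dv(\nabla_UU),\\
\Ric(U,X)&=(\dv\Theta)(X)-X(\tr\Theta)+\tfrac w2(\dv F)(X)+O(t^3),\\
\Ric(X,X)&=\Ric_B(X,X)-w^{-1}\langle\Theta_\phi X,X\rangle+O(t^2).
\end{align*}
Since $U(\tr\Theta)=\frac12w^{-2}(t^2\tr W+t^4u)_{\phi\phi}$, both
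formulas follow. Each entry of the matrix is bounded, and is a smooth
function divided by a power of $t$. It is therefore smooth at $t=0$, also
when the data depend smoothly on $t$ and on further parameters.
\end{proof}

Suppose now that $B$ is a point or has $\Ric_B>0$, and that $\pi_1(L)$ is
finite. We define the \emph{standard metrics} $\kappa_t$ on $L$. If
$m\geq2$, let $\kappa_t=g_B+t^2g_{S^m}$ for any metric connection. If
$m=1$, choose a connection $\vartheta_*$ with harmonic curvature $F_*$.
The mean value $c$ of $\frac14|F_*|^2$ is positive, because a flat circle
bundle over $B$ has infinite fundamental group. Solve
$\frac14|F_*|^2-\triangle q_*=c$, choose $\delta\in(0,1]$, and let
\[
\kappa_t=e^{-2t^2\delta q_*/k}g_B+t^2e^{2t^2\delta q_*}\vartheta_*^2 .
\]
For this metric, (\ref{limit}) is block diagonal with blocks $\Ric_B$ and
$\frac14(1-\delta)|F_*|^2+\delta c$.

In both cases $\kappa_t$ satisfies (\ref{canonical}), its volume form is
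$t^m$ times a fixed one, and it has positive Ricci curvature for small
$t$. Let $\mathcal C(g_B)$ be the path component containing these
$\kappa_t$ in the space of metrics of positive Ricci curvature on $L$.
Linear interpolation shows that it depends neither on $\delta$ nor on the
choice of connection.

\begin{prop}\label{isotopy}
Let $B$ be a closed connected submanifold of codimension $m+1\geq2$ in
$(N,g)$, which is a point or has $\Ric_B>0$. Suppose that the induced
metric $h_t$ of the tube of radius $t$, regarded as a metric on the unit
normal bundle $L$, has positive Ricci curvature for all small $t$. Then
$B$ is totally geodesic, and $h_t\in\mathcal C(g_B)$ for small $t$.
\end{prop}
\begin{proof}
Let $T_v$ be the shape operator of $B$ for a unit normal $v$, and let
$K_v$ be the tangential block of the Jacobi operator of $v$. By
\cite[Proposition 2.1]{GT14}, whose sign convention for $S$ is opposite to
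ours, in Fermi coordinates at $\exp(tv)$ we have
\[
S=\begin{pmatrix}-T_v-t(K_v+T_v^2)+O(t^2)&O(t)\\ O(t)&t^{-1}I+O(t)
\end{pmatrix}.
\]
For $X$ tangent to $B$, the Gauss equation gives
$\Ric_{h_t}(X,X)=-\frac mt\langle T_vX,X\rangle+O(1)$. Applying this to
$v$ and $-v$ shows that $T_v=0$.

\emph{The case $m\geq2$.} Define $\kappa_t$ by the normal connection, and
let $h_t^s=(1-s)h_t+s\kappa_t$. The metrics $g^s=dt^2+h^s_t$ are smooth
near $B$. Since $T=0$, they agree to first order along $B$ by
\cite[Lemma 2.1]{GT14}. Thus their curvature tensors along $B$ are affine
in $s$. Let $\cR(s,t)$ be the Ricci tensor of $h_t^s$, as a bilinear form
on $TL$. By the Gauss equation it is bounded, hence smooth at $t=0$ as in
Lemma \ref{circle}, and
\[
\cR(s,0)=\big(\Ric_{g^s}|_{TB}-(m+1)K^s_v\big)\oplus(m-1)g_{S^m}.
\]
This is affine in $s$, nonnegative at $s=0$, and positive at $s=1$ by
(\ref{canonical}). Lemma \ref{kernel} and compactness show that
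$\cR(s,t)>0$ for all $s\in[0,1]$ when $t>0$ is small.

\emph{The case $m=1$.} We first bring $h_t$ into the form (\ref{data}).
Put $\beta=h_t(\partial_\phi,\cdot)$ and let $\vartheta$ be the normal
connection. By \cite[Lemma 2.1]{GT14},
\begin{equation}\label{fermi}
h_t=g_B+O(t^2),\qquad \beta=t^2\vartheta+O(t^3),\qquad
\beta(\partial_\phi)=t^2+O(t^4).
\end{equation}
Suppose that $\beta$ is invariant under $\partial_\phi$ modulo $t^j$,
where $j\geq3$. If $j\geq4$, pulling $h_t$ back by the time-one flow of
$t^{j-2}\psi\,\partial_\phi$ changes $\beta$ by
$t^j(\psi_\phi\vartheta+d\psi)+O(t^{j+1})$. For a horizontal field $X$,
the flow of $t^jX$ changes $\beta$ by $t^jg_B(X_\phi,\cdot)+O(t^{j+1})$.
Taking for $\psi$ and then for $X$ primitives of mean zero along the
fibres, we remove the vertical and then the horizontal non-invariant part
of order $j$. For $j=3$ there is no vertical part. These diffeomorphisms
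are isotopic to the identity and preserve (\ref{fermi}).

After the step $j=7$, the invariant part of $\beta$ defines $q$ and a
connection form. So $h_t$ has the form (\ref{data}), with $u=0$ and with
data depending smoothly on $t$. By (\ref{vertical}),
$(\tr W)_{\phi\phi}\leq Ct^2$. The left side has mean zero on each fibre,
so its Taylor coefficients of orders $0$ and $1$ vanish. We may therefore
absorb the non-invariant part of $\tr W$ into $u$, and assume
$(\tr W)_\phi=0$.

Let $(W,u,q,\vartheta,G)$ now denote the data at $t=0$. A path starting at
these data deforms $h_t$, by adding the same increment to the data for
every $t$. Write the matrix (\ref{limit}) as $\cR=\cI+\cO-\cN$, where
\[
\cI=\begin{pmatrix}\Ric_B&\frac12\dv F\\ {}*&\frac14|F|^2-\triangle q
\end{pmatrix},\qquad \cN=\tfrac14|W_\phi|^2P,
\]
and $\cO$ is linear in $(W,u)$, with mean zero on each fibre. Since
$\cR\geq0$, averaging over the fibres gives
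$\cI\geq\overline{\cN}\geq0$.

Let $\vartheta_\sigma=(1-\sigma)\vartheta+\sigma\vartheta_*$, with
curvature $F_\sigma$. Define $q_\sigma$, with the same mean as $q$, by
\[
\tfrac14|F_\sigma|^2-\triangle q_\sigma
=(1-\sigma)^2\big(\tfrac14|F|^2-\triangle q\big)+(2\sigma-\sigma^2)c .
\]
This is solvable because $F-F_*$ is $L^2$-orthogonal to $F_*$. With
$D=I-\sigma P$, the corresponding matrix is
\[
\cI_\sigma=D\,\cI\,D+(2\sigma-\sigma^2)cP .
\]
As $\Ric_B>0$, it is positive definite for $0<\sigma\leq1$.

Consider the path
$\big((1-s)W,(1-s)u,q_{\varepsilon s},\vartheta_{\varepsilon s},G\big)$.
On a unit vector $\xi\in\ker\cR$, the derivative of (\ref{limit}) at $s=0$
equals
\begin{equation}\label{derivative}
(\cI+\cN)(\xi,\xi)
+\varepsilon\big(\partial_\sigma\cI_\sigma|_{\sigma=0}+\cO_1\big)(\xi,\xi).
\end{equation}
Here $\cO_1$ comes from the change of horizontal lifts in $\dv W_\phi$,
and is pointwise linear in $W_{\phi\phi}$. The first term of
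(\ref{derivative}) is nonnegative. Suppose that it vanishes. Then
$\xi\in\ker\cI$, so $P\xi\neq0$. From $\cI\geq\overline\cN$ we get
$W_\phi=0$ on the whole fibre, and hence $\cO_1=0$ there. The second term
is then $2\varepsilon c|P\xi|^2>0$. By compactness, (\ref{derivative}) is
positive for all unit $\xi\in\ker\cR$ once $\varepsilon$ is small. By
Lemma \ref{kernel}, an initial segment of this path keeps the Ricci
curvature of $h_t$ positive for all small $t$, and ends at data with
$\cR>0$.

Starting afresh from these data, we have $\cI>0$. Multiplying $(W,u)$ by
$\lambda\in[0,1]$ replaces $\cR$ by
\[
\cI+\lambda\cO-\lambda^2\cN\geq\lambda\cR+(1-\lambda)\cI>0 .
\]
Having reached $W=0$ and $u=0$, we follow $(q_\sigma,\vartheta_\sigma)$ to
$\sigma=1$. Finally, we may change $G$, the invariant part of $W$, the
mean of $q$ and the $O(t)$ part of the data without affecting $\cR$. This
leads to $\kappa_t$ with $\delta=1$. Since $\cR>0$ along this compact
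path, all the metrics on it have positive Ricci curvature for small $t$.
\end{proof}

\begin{prop}\label{cap}
Let $\kappa_t$ be standard metrics, and put $t(r)=\rho\sin(r/\rho)$ and
$b(r)=1+\eta r^2$ for $0\leq r\leq\pi\rho/2$. If $\delta,\eta,\rho>0$ are
small, then $dr^2+b^2\kappa_t$ is a smooth metric of positive Ricci
curvature on the disk bundle. At the boundary, $t'=0$ and $b'=\pi\eta\rho$.
\end{prop}
\begin{proof}
The coefficient of the fibre metric is $r^2$ plus $r^4$ times a smooth
function of $r^2$ and the base point. The coefficient of $g_B$ is also a
smooth function of these. So the metric is smooth along $B$.

We have $S=(t'/t)P+E$, where $E=(b'/b)I$ if $m\geq2$, and
\[
E=(b'/b)I+2tt'\delta q_*\big(P-(I-P)/k\big)\quad\text{if } m=1 .
\]
Thus $E=O((\delta+\eta)r)$ and $E'=O(\delta+\eta)$. Moreover
$\dv E=O(r)$ and $\dv P=O(t^2)$, so $\dv S=O(\rho)$. We also have
$0\leq rt'/t\leq1$, $r\leq\pi t/2$ and
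$-t''/t=(1-t'^2)/t^2=\rho^{-2}$. Hence (\ref{ric}) and (\ref{canonical})
give
\[
\Ric=m\rho^{-2}(dr^2+P)+\Ric_B+O(\delta+\eta+\rho),
\]
uniformly in $r$.
\end{proof}

\section{Proof of the theorems and exotic spheres}
Write $N$ as the union of the normal disk bundles of $M_\pm$. The normal
geodesics identify both unit normal bundles, and every regular level set,
with a single manifold $L$.

\begin{prop}\label{criterion}
Suppose that $\pi_1(L)$ is finite, that each of $M_\pm$ is a point or has
a metric $g_\pm$ of positive Ricci curvature, and that
$\mathcal C(g_-)=\mathcal C(g_+)$. Then the given family is isoparametric
for a metric of positive Ricci curvature on $N$, in which all level sets
of positive dimension have positive Ricci curvature.
\end{prop}
\begin{proof}
On each side fix $\delta$, and then $\rho$, so small that Proposition
\ref{cap} applies for all small $\eta$ and that
$\kappa^\pm_t\in\mathcal C(g_\pm)$ for $t\leq2\rho$. Join $\kappa_\rho^-$
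to $\kappa_\rho^+$ by a smooth path of metrics of positive Ricci
curvature, and normalize it to $\gamma_s$, $s\in[0,1]$. We attach the disk
bundle of $M_+$ by the final diffeomorphism of the normalizing isotopy.
Since this is isotopic to the identity, the resulting manifold is
diffeomorphic to $N$ by a map preserving the level sets.

At their boundaries, the metrics of Proposition \ref{cap} agree to first
order with necks over $\gamma_0$ and $\gamma_1$. Their outward slopes
$p_\pm>0$ tend to zero with $\eta$. Fix $\eta$ so small that
$\Ric_{\gamma_s}>(d-1)p_\pm^2$ for all $s$. Choose a smooth function
$\sigma:[-p_+,p_-]\to[0,1]$ equal to $0$ near $p_-$ and to $1$ near
$-p_+$. Take the neck on which $p$ decreases from $p_-$ to $-p_+$, with
\[
\dot p=-\varepsilon,\qquad s=\sigma(p).
\]
By (\ref{neck}),
\[
a^2\Ric=\begin{pmatrix}d\,\varepsilon+O(\varepsilon^2)&O(\varepsilon)\\
O(\varepsilon)&\Ric_{\gamma_s}-(d-1)p^2I+O(\varepsilon)\end{pmatrix},
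\]
which is positive definite for small $\varepsilon$. After scaling, the two
disk bundles and the neck fit together to a $C^1$ metric. Near each
junction it has the form $dr^2+b^2\kappa_t$, so Lemma \ref{smoothing}
applies with $y=(b,t)$. The regular level sets have constant mean
curvature, and each is homothetic to some $\kappa_t^\pm$ or $\gamma_s$.
\end{proof}

{\bf Proof of Theorem \ref{positive}:}

The group $\pi_1(L)$ is finite by Myers' theorem. Let $g_\pm$ be the
induced metrics of $M_\pm$. The induced metrics of the regular level sets
form a path of metrics of positive Ricci curvature on $L$. By Proposition
\ref{isotopy}, one end of it lies in $\mathcal C(g_-)$ and the other in
$\mathcal C(g_+)$. These components therefore coincide, and Proposition
\ref{criterion} applies. \hfill$\Box$

\medskip
This argument also shows that the hypothesis of Proposition
\ref{criterion} is necessary for its conclusion. As another consequence,
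on a manifold with no metric of positive Ricci curvature, such as a
Hitchin sphere, every proper transnormal function has a level set of
positive dimension whose Ricci curvature is not positive.

For $i,j\geq2$, let $\mathcal G$ be the group of diffeomorphisms of
$S^i\times S^j$ generated by the maps $(x,y)\mapsto(x,\alpha(x)y)$ and
$(x,y)\mapsto(\beta(y)x,y)$, where $\alpha:S^i\to O(j+1)$ and
$\beta:S^j\to O(i+1)$ are smooth.

\begin{cor}\label{exotic}
For every $\varphi\in\mathcal G$, the manifold
$(D^{i+1}\times S^j)\cup_\varphi(S^i\times D^{j+1})$ has a metric of
positive Ricci curvature with an isoparametric function whose focal
varieties are $S^i$ and $S^j$. These manifolds include all homotopy
$7$-spheres, all Kervaire spheres of dimension at least $5$, and the
exotic spheres of dimensions $8$ and $16$.
\end{cor}
\begin{proof}
All products of round metrics lie in one component $\mathcal C$, which is
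the component of the standard metrics for both projections. A generator of
$\mathcal G$ pulls a standard metric for one of the projections back to a
standard metric with another connection. So $\mathcal G$ preserves
$\mathcal C$, and Proposition \ref{criterion} applies.

A product of two generators, one of each kind, gives the boundary of a
plumbing of two disk bundles over spheres \cite{Mi59}. The Kervaire
spheres are of this form. Suitable commutators of generators are supported
in a disk and represent the values of Milnor's pairing
\[
\sigma_{i,j}:\pi_i(SO(j))\otimes\pi_j(SO(i))\to\Theta_{i+j+1};
\]
see \cite{La73}. Products of these commutators give the connected sums.
The Eells--Kuiper invariant \cite{EK62} of $\sigma_{3,3}(1,1)$ is
$\pm1/28$, so this sphere generates $\Theta_7$. The exotic spheres of
dimensions $8$ and $16$ are values of Milnor's pairing by \cite{Fr68}.
\end{proof}

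These spheres were already known to admit positive Ricci curvature
(cf. \cite{Wr97}). What the corollary adds is the isoparametric family,
which by \cite[Corollary 2.1]{GT14} has exactly one minimal hypersurface.

\medskip
{\bf Proof of Theorem \ref{negative}:}

Suppose that $n\leq3$ and that such a metric exists. Then $L$ is a circle,
a $2$-sphere or a circle bundle over a circle, so its total scalar
curvature is nonnegative. Let $A(r)$ be the volume of the level set at
distance $r$ from $M_-$. Integrating the trace of the last line of
(\ref{ric}) gives
\[
A''=\int_L\mathrm{scal}_{h_r}-\int_L\tr(\Ric|_{TL})>0 .
\]
This is impossible, since $A$ is positive and tends to zero at both ends.

Now let $n\geq4$, so that $d\geq3$.

\emph{Step 1: the disk bundles.} On each disk bundle choose any $g_B$ and
any metric connection, and take
\[
dr^2+\Lambda^2\cosh^2(2r)\,g_B+\sinh^2r\;g_{S^m},\qquad 0\leq r\leq r_1,
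\]
where $\coth r_1=2\tanh2r_1$. As $\Lambda\to\infty$, the radial, vertical
and horizontal Ricci curvatures converge uniformly to
\begin{gather*}
-m-4k,\qquad -m-2k\coth r\tanh2r,\\
-4-4(k-1)\tanh^22r-2m\coth r\tanh 2r,
\end{gather*}
and the mixed terms tend to zero. So $\Ric<0$ for large $\Lambda$. At
$r_1$ the operator $S$ is a positive multiple of the identity, and the
metric agrees to first order with a neck.

\emph{Step 2: changing the cross section.} Join the two boundary metrics
by a smooth path whose midpoint has negative Ricci curvature
\cite{GY86,Lo94}, and normalize it to $\gamma_s$, $s\in[0,1]$. Attach to
the first disk bundle a neck with $s=0$ and $\dot p$ a large constant. By
(\ref{neck}) it has $\Ric<0$. Continue it until $p$ reaches a value $p_0$
with $\Ric_{\gamma_s}<(d-1)p_0^2$ for all $s$.

Next let $p$ grow to $p_0+1$ with $\dot p=\varepsilon$, while
$s=\sigma(p)$ goes from $0$ to $\frac12$ and is constant near both ends.
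The radial entry of (\ref{neck}) is $-d\,\varepsilon+O(\varepsilon^2)$,
the mixed entries are $O(\varepsilon)$, and the tangential block is
uniformly negative. So $\Ric<0$ for small $\varepsilon$.

Do the same from the other disk bundle. We obtain two pieces, each ending
in a neck with cross section $\gamma=\gamma_{1/2}$, with outward slopes
$p_-,p_+>0$. It remains to find a neck of negative Ricci curvature on
which $p$ goes from $p_-$ to $-p_+$. For this the term $\dot s^2|Z|^2$ in
(\ref{neck}) must dominate at every point of $L$.

\emph{Step 3: a loop of cross sections.} We claim that $(L,\gamma)$ has
two trace-free, divergence-free symmetric tensors $W_1,W_2$ which are
linearly independent at every point. The $L^2$-projection of trace-free
symmetric tensors onto the divergence-free ones is obtained by inverting
an elliptic operator \cite{Yo73}. It is a pseudodifferential operator of
order zero, whose principal symbol at $\xi$ is the projection onto
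$\{W:W\xi=0\}$. Apply it to $e^{\sqrt{-1}\lambda\psi}W$, where $W$ is
supported near $x$ and $d\psi(x)=\xi\neq0$, and let $\lambda\to\infty$.
This shows that the values at $x$ of trace-free, divergence-free tensors
include all trace-free $W$ with $W\xi=0$. As $d\geq3$, these span the
whole fibre when $\xi$ varies.

By compactness, a finite-dimensional space of such tensors maps onto every
fibre. The linearly dependent pairs in a fibre have codimension
$\frac12d(d+1)-2>d$. By transversality a generic pair avoids them, which
proves the claim.

For small $\theta>0$, consider the $2\pi$-periodic family
\[
\tilde\gamma_s
=\gamma\big(\exp(2\theta(\cos s\,W_1+\sin s\,W_2))\,\cdot\,,\cdot\big).
\]
Its volume form is constant, and
$Z=\theta(\cos s\,W_2-\sin s\,W_1)+O(\theta^2)$, while
$\dv Z=O(\theta^2)$. We can therefore fix $\theta$ and constants
$c_0,\mu>0$ such that, for all $s$,
\begin{equation}\label{loop}
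\Ric_{\tilde\gamma_s}\leq-2c_0,\qquad
|Z|^2-c_0^{-1}|\dv Z|^2\geq2d\mu .
\end{equation}

\emph{Step 4: reversing the slope.} Take a neck over $\tilde\gamma_s$,
starting from $p=p_-$ and $s=0$, with
\[
\dot s=\varepsilon\,\nu(\varepsilon\tau),\qquad
\dot p=\varepsilon^2\chi(\varepsilon\tau).
\]
The pair $(\nu,\chi)$ starts at $(0,1)$. On intervals of fixed length,
first $\nu$ increases to $1$ and then $\chi$ decreases to $-\mu$. The pair
stays at $(1,-\mu)$ on a long interval, and then returns to $(0,1)$ in the
reverse order. The transitions change $p$ by $O(\varepsilon)$, and so does
each period of $s$. For small $\varepsilon$ we can thus choose the long
interval so that at the end $s\in2\pi\mathbb Z$ and $-p_+-1<p<-p_+$. In
particular $p$ is bounded independently of $\varepsilon$.

For small $\varepsilon$, the tangential block of (\ref{neck}) is then at
most $-c_0$. The radial entry is $-\varepsilon^2(d\,\chi+\nu^2|Z|^2)$ and
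the mixed entry is $\varepsilon\nu\dv Z$. Hence $\Ric<0$ provided that
\[
d\,\chi+\nu^2\big(|Z|^2-c_0^{-1}|\dv Z|^2\big)>0 .
\]
This follows from (\ref{loop}), because at each moment either $\chi=1$, or
$\nu=1$ and $\chi\geq-\mu$. Finally, keep the cross section $\gamma$ and
raise $p$ to $-p_+$ with $\dot p=1$. This neck also has $\Ric<0$.

After scaling, the pieces form a $C^1$ metric on $N$, and Lemma
\ref{smoothing} makes it smooth. Its Ricci curvature is negative, and its
regular level sets have constant mean curvature. \hfill$\Box$

\begin{thebibliography}{GPT98}
\bibitem[Be87]{Be87} A. L. Besse, \emph{Einstein Manifolds}, Springer,
Berlin, 1987.

\bibitem[CN13]{CN13} T. H. Colding and A. Naber, \emph{Characterization of
tangent cones of noncollapsed limits with lower Ricci bounds and
applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem[EK62]{EK62} J. Eells and N. H. Kuiper, \emph{An invariant for
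certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962),
93--110.

\bibitem[Fr68]{Fr68} D. L. Frank, \emph{An invariant for almost-closed
manifolds}, Bull. Amer. Math. Soc. \textbf{74} (1968), 562--567.

\bibitem[GY86]{GY86} L. Z. Gao and S. T. Yau, \emph{The existence of
negatively Ricci curved metrics on three manifolds}, Invent. Math.
\textbf{85} (1986), 637--652.

\bibitem[Ge19]{Ge19} J. Q. Ge, \emph{Problems related to isoparametric
theory}, arXiv:1910.12229.

\bibitem[GT13]{GT13} J. Q. Ge and Z. Z. Tang, \emph{Isoparametric
functions and exotic spheres}, J. Reine Angew. Math. \textbf{683} (2013),
161--180.

\bibitem[GT14]{GT14} J. Q. Ge and Z. Z. Tang, \emph{Geometry of
isoparametric hypersurfaces in Riemannian manifolds}, Asian J. Math.
\textbf{18} (2014), 117--126.

\bibitem[GPT98]{GPT98} P. B. Gilkey, J. H. Park and W. Tuschmann,
\emph{Invariant metrics of positive Ricci curvature on principal bundles},
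Math. Z. \textbf{227} (1998), 455--463.

\bibitem[GZ02]{GZ02} K. Grove and W. Ziller, \emph{Cohomogeneity one
manifolds with positive Ricci curvature}, Invent. Math. \textbf{149}
(2002), 619--646.

\bibitem[Hi74]{Hi74} N. Hitchin, \emph{Harmonic spinors}, Adv. Math.
\textbf{14} (1974), 1--55.

\bibitem[La73]{La73} T. C. Lawson, \emph{Remarks on the pairings of
Bredon, Milnor, and Milnor--Munkres--Novikov}, Indiana Univ. Math. J.
\textbf{22} (1973), 833--843.

\bibitem[Lo94]{Lo94} J. Lohkamp, \emph{Metrics of negative Ricci
curvature}, Ann. of Math. \textbf{140} (1994), 655--683.

\bibitem[Mi59]{Mi59} J. Milnor, \emph{Differentiable structures on
spheres}, Amer. J. Math. \textbf{81} (1959), 962--972.

\bibitem[Mo65]{Mo65} J. Moser, \emph{On the volume elements on a
manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Na79]{Na79} J. C. Nash, \emph{Positive Ricci curvature on fibre
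bundles}, J. Differential Geom. \textbf{14} (1979), 241--254.

\bibitem[PQ17]{PQ17} C. K. Peng and C. Qian, \emph{Ricci curvature of
double manifolds via isoparametric foliations}, Adv. Math. \textbf{311}
(2017); arXiv:1601.03125.

\bibitem[QT15]{QT15} C. Qian and Z. Z. Tang, \emph{Isoparametric functions
on exotic spheres}, Adv. Math. \textbf{272} (2015), 611--629.

\bibitem[Wa87]{Wa87} Q. M. Wang, \emph{Isoparametric functions on
Riemannian manifolds. I}, Math. Ann. \textbf{277} (1987), 639--646.

\bibitem[Wr97]{Wr97} D. Wraith, \emph{Exotic spheres with positive Ricci
curvature}, J. Differential Geom. \textbf{45} (1997), 638--649.

\bibitem[Yo73]{Yo73} J. W. York, \emph{Conformally invariant orthogonal
decomposition of symmetric tensors on Riemannian manifolds and the
initial-value problem of general relativity}, J. Math. Phys. \textbf{14}
(1973), 456--464.
\end{thebibliography}
\end{document}
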